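\documentclass[a4paper,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\d}{\,\mathrm{d}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\cc}{\mathrm{c.c.}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\jap}[1]{\langle #1\rangle}
\newcommand{\nrm}[1]{\|#1\|_{C^0_{\gamma,T_0\eps^{-2}}}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{assu}{Assumption}
\newtheorem{remark}{Remark}

\title[Linear modulation equation with white noise]
{The linear modulation equation with space-time white noise --
A short proof and the sharp rate}
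\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Bianchi and Bl\"omker that the
stochastic convolution of the Swift-Hohenberg operator on the real line is,
near the bifurcation, close to a modulated wave. In the original space and time
variables the error is $\eps^{1/2}$ times a Gaussian field whose variance is
bounded uniformly in $\eps$, as one explicit integral shows.

It follows that the error in weighted supremum norms is of order
$(\eps\log(1/\eps))^{1/2}$, and we prove a matching lower bound. In particular
the rate $\eps^{1-\kappa}$ printed in the arXiv version of the theorem is false
for small $\kappa$, and has to be read as $\eps^{1/2-\kappa}$. We also prove the
full linear approximation theorem, with the same rate in place of $\eps^{1/5}$
and without its deterministic approximation hypothesis.
\end{abstract}

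\maketitle

\section{Introduction}

We consider the linear stochastic Swift-Hohenberg equation
\begin{equation}\label{e:SH}
 \partial_t u=\cL_\eps u+\eps^{1/2}\partial_tW^{(\eps)},\qquad
 \cL_\eps=-(1+\partial_x^2)^2+\nu\eps^2,
\end{equation}
for $x\in\R$, where $0<\eps<1$, $|\nu|\leqslant1$, and $\partial_tW^{(\eps)}$ is
space-time white noise. The customary noise strength $\eps^{3/2}$ is recovered
by passing to $\eps u$. For times of order $\eps^{-2}$ the wave-numbers near
$\pm1$ dominate, and $u$ should be close to the modulated wave
\begin{equation}\label{e:AE}
 u_A(t,x)=A(\eps^2t,\eps x)e^{ix}+\cc,\qquad
 \partial_TA=4\partial_X^2A+\nu A+\partial_T\cW .
\end{equation}
Here $\partial_T\cW$ is a complex space-time white noise and $\cc$ stands for
the complex conjugate. The central task is to bound the difference of the two
stochastic convolutions,
\begin{equation}\label{e:R}
 R_\eps(t,x)=\eps^{1/2}W^{(\eps)}_{\cL_\eps}(t,x)
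 -\big[\cW_{4\partial_X^2+\nu}(\eps^2t,\eps x)e^{ix}+\cc\big],
\end{equation}
for a suitable coupling of the noises. Since the noise does not decay in space,
one uses for $\gamma>0$ the weighted norms
\[
 \|v\|_{C^0_\gamma}=\sup_{x\in\R}\jap{x}^{-\gamma}|v(x)|,\qquad
 \|v\|_{C^0_{\gamma,S}}=\sup_{t\in[0,S]}\|v(t)\|_{C^0_\gamma},\qquad
 \jap{x}=(1+x^2)^{1/2}.
\]
We show that with overwhelming probability $\nrm{R_\eps}$ lies between two
constant multiples of
\[
 \rho_\eps=\big(\eps\log(e/\eps)\big)^{1/2}.
\]

\subsection{Previous results}

Without noise, the Ginzburg-Landau approximation was justified by Collet \&
Eckmann~\cite{CE} and by Kirrmann, Schneider \& Mielke~\cite{KSM}. Bl\"omker,
Hairer \& Pavliotis~\cite{BHP} treated the stochastic equation on periodic
domains of length of order $\eps^{-1}$. Working with Fourier series, they
obtained an error $\eps^{1/2-\kappa}$ in our normalisation.

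The linear theory on $\R$ is due to Bianchi \& Bl\"omker~\cite{BB}. Their main
result, Theorem~4.1, bounds $R_\eps$, and their Theorem~4.2 includes initial
conditions. Bianchi, Bl\"omker \& Schneider~\cite{BBS} take the bound on $R_\eps$
as an input for the nonlinear problem. The recent work of Logioti \&
Schneider~\cite{LS} concerns periodic domains and noise with summable Fourier
coefficients. We know of no proof on $\R$ other than that of~\cite{BB}.

\begin{remark}[The exponent]\label{r:exp}
Statements and numbers from~\cite{BB} refer to the arXiv version, which we have
not compared with the journal version. Theorem~4.1 there asserts
\begin{equation}\label{e:printed}
 \P\big(\nrm{R_\eps}\geqslant\eps^{1-\kappa}\big)\leqslant C\eps^p
\end{equation}
for all $T_0,\kappa,p>0$ and small $\gamma,\eps>0$. However, its Lemmas~5.1
and~6.1 bound the \emph{squares} of the relevant norms by $C\eps^{1-\kappa}$, so
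the argument leads to the threshold $\eps^{1/2-\kappa}$. This loss cannot be
repaired: Theorems~\ref{t:main} and~\ref{t:lower} below show that
\eqref{e:printed} holds if and only if $\kappa>1/2$. Thus we prove the assertion
in every case in which it is true, and disprove it in the others.
\end{remark}

\subsection{Slow vs Fast}

The proof in~\cite{BB} is carried out in the slow variables $T=\eps^2t$ and
$X=\eps x$. There the Fourier kernel of the error depends on $\eps$. It is cut
into four pieces, and a power of $\eps$ has to be extracted from each piece in
fractional norms, first in space and then in time.

We stay in the fast variables $(t,x)$. The two operators then have, apart from
the common term $\nu\eps^2$, the symbols $-\lambda$ and $-\mu$, where
\begin{equation}\label{e:symb}
 \lambda(k)=(k-1)^2(k+1)^2,\qquad \mu(k)=4(k-1)^2,\qquad
 \lambda-\mu=(k-1)^3(k+3).
\end{equation}
The factor $\eps^{1/2}$ now stands in front of the error, and nothing else has
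to be small. It suffices to bound, uniformly in time, the variance of the
difference of two Ornstein-Uhlenbeck modes driven by the same Brownian motion.
This variance is at most
\begin{equation}\label{e:key}
 \int_0^\infty\big(e^{-t\lambda}-e^{-t\mu}\big)^2\d t
 =\frac1{2\lambda}-\frac2{\lambda+\mu}+\frac1{2\mu}
 =\frac{(\lambda-\mu)^2}{2\lambda\mu(\lambda+\mu)},
\end{equation}
and the factor $(k-1)^6$ cancels from the quotient. The long time interval costs
only a logarithm. No $\eps$-dependent cut-off, Taylor expansion or fractional
Sobolev norm enters the proof of Theorem~\ref{t:main}.

Several ingredients are borrowed, although we prove them here. The coupling of
the noises is that of~\cite[Lemma~2.6]{BB}, whose periodic analogue is
in~\cite{BHP}. Summing local bounds against the weight is as
in~\cite[Lemma~3.4]{BB}. From~\cite[Section~3]{BHP} come the splitting of the
initial condition, the idea that a good bound on each mode needs to be
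complemented only by a crude modulus of continuity, and the periodic versions of
the first bound in~\eqref{e:m} and of~\eqref{e:ICdet}. Lemma~\ref{l:gauss} is
Kolmogorov's chaining argument, and \eqref{e:CS} is the usual proof of the
Carlson-Beurling inequality.

\subsection{Structure of the paper}

In Section~\ref{s:SC} we write $R_\eps$ as a single stochastic integral.
Section~\ref{s:gauss} bounds the supremum of a general Gaussian field, and
Section~\ref{s:main} contains the main results. The kernel estimate for the
stochastic convolution is proved in Section~\ref{s:err}. Section~\ref{s:IC}
treats the initial conditions and is needed only for Theorem~\ref{t:full}.

\section{Stochastic convolution}\label{s:SC}

\subsection{Notation and Definition}

Positive constants $c,C$ may change from line to line. They may depend on the
fixed parameters of a statement, but never on $\eps$, $t$, $x$ or $k$. We set
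$D=-i\partial_x$. Thus $b(D)$ is the Fourier multiplier with symbol $b$, that
is, convolution with $\check b(x)=\frac1{2\pi}\int_\R b(k)e^{ikx}\d k$. In
particular $e^{t\cL_\eps}=e^{\nu\eps^2t}e^{-t\lambda(D)}$.

A complex standard cylindrical Wiener process is a series
$\cW(t)=\sum_\ell\beta_\ell(t)e_\ell$, where $\{e_\ell\}$ is an orthonormal
basis of $L^2(\R,\C)$ and the $\beta_\ell$ are independent complex Brownian
motions with $\E|\beta_\ell(t)|^2=t$ and $\E\beta_\ell(t)^2=0$. A real one is
defined in the same way from $L^2(\R,\R)$ and real standard Brownian motions,
see~\cite{DPZ}. For $b\in L^2([0,t]\times\R)$ the series
\[
 \Big[\int_0^tb(s,D)\d\cW(s)\Big](x)
 =\sum_\ell\int_0^t[b(s,D)e_\ell](x)\d\beta_\ell(s)
\]
defines a centred complex Gaussian variable $\zeta$ with $\E\zeta^2=0$. By the
identities of It\^o, Parseval and Plancherel,
\begin{equation}\label{e:ito}
 \E|\zeta|^2=\tfrac12\,\E(2\Re\zeta)^2
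 =\frac1{2\pi}\int_0^t\!\!\int_\R|b(s,k)|^2\d k\d s .
\end{equation}
Evaluating at $x$ is the same as multiplying the symbol by $e^{ikx}$ and
evaluating at $0$. The stochastic convolutions in~\eqref{e:R} are
\[
 W^{(\eps)}_{\cL_\eps}(t)=\int_0^te^{(t-s)\cL_\eps}\d W^{(\eps)}(s),\qquad
 \cW_{4\partial_X^2+\nu}(T)=\int_0^Te^{(T-S)(4\partial_X^2+\nu)}\d\cW(S).
\]
Gaussian fields are always taken in their continuous versions.

\subsection{Rescaling}

Fix the process $\cW$ that drives~\eqref{e:AE}, and put
\[
 V(t)=\sum_\ell\tilde\beta_\ell(t)f_\ell,\qquad
 f_\ell(x)=\eps^{1/2}e_\ell(\eps x)e^{ix},\qquad
 \tilde\beta_\ell(t)=\eps^{-1}\beta_\ell(\eps^2t).
\]
This is again a complex standard cylindrical Wiener process. With the projection
$P^+=\chi_{(0,\infty)}(D)$, the noise in~\eqref{e:SH} is defined as
$W^{(\eps)}=P^+V+\cc$

\begin{lemma}\label{l:res}
The process $W^{(\eps)}$ is a real standard cylindrical Wiener process, and
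\begin{equation}\label{e:Z}
 R_\eps(t)=2\eps^{1/2}e^{\nu\eps^2t}\Re Z(t),\qquad
 Z(t)=\int_0^te^{-\nu\eps^2s}h(t-s,D)\d V(s),
\end{equation}
with the $\eps$-independent kernel
\[
 h(t,k)=\chi_{(0,\infty)}(t)
 \big[\chi_{(0,\infty)}(k)e^{-t\lambda(k)}-e^{-t\mu(k)}\big].
\]
\end{lemma}

\begin{proof}
The process $W^{(\eps)}$ is centred and Gaussian with independent increments.
For real $\varphi\in L^2(\R)$ the variable
$\langle W^{(\eps)}(t),\varphi\rangle=2\Re\langle V(t),P^+\varphi\rangle$ has
variance $2t\|P^+\varphi\|_{L^2}^2=t\|\varphi\|_{L^2}^2$. This proves the first
claim.

The map $A\mapsto A(\eps x)e^{ix}$ sends the wave-number $K$ to $k=1+\eps K$,
and $4\eps^2K^2=\mu(k)$. Hence
\begin{equation}\label{e:conj}
 \big[e^{\eps^2t(4\partial_X^2+\nu)}A\big](\eps x)\,e^{ix}
 =e^{\nu\eps^2t}e^{-t\mu(D)}\big[A(\eps x)e^{ix}\big].
\end{equation}
Applying this to each $e_\ell$ and substituting $S=\eps^2s$ gives
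\begin{equation}\label{e:heat}
 \cW_{4\partial_X^2+\nu}(\eps^2t,\eps x)e^{ix}
 =\eps^{1/2}\Big[\int_0^te^{(t-s)(\nu\eps^2-\mu(D))}\d V(s)\Big](x).
\end{equation}
On the other hand $e^{t\cL_\eps}$ has a real convolution kernel, so that
\[
 W^{(\eps)}_{\cL_\eps}(t)=2\Re\int_0^te^{(t-s)(\nu\eps^2-\lambda(D))}P^+\d V(s).
\]
Inserting both formulas in~\eqref{e:R} yields~\eqref{e:Z}.
\end{proof}

\section{Estimates for general Gaussian fields}\label{s:gauss}

The next lemma serves both for the noise and for the Gaussian initial condition.

\begin{lemma}\label{l:gauss}
Let $T_0,\gamma,p,M>0$. Let $Z$ be a centred, real or complex, Gaussian field on
$[0,T_0\eps^{-2}]\times\R$ such that
\[
 \E|Z(z)|^2\leqslant M,\qquad
 \E|Z(z)-Z(z')|^2\leqslant M|z-z'|^{1/4}\quad\text{if }|z-z'|\leqslant1 .
\]
Then there is $C=C(T_0,\gamma,p,M)$ such that for all $\eps\in(0,1)$
\[
 \P\Big(\nrm{Z}>C\sqrt{\log(e/\eps)}\Big)\leqslant\eps^p .
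\]
\end{lemma}

\begin{proof}
A continuous version exists by Kolmogorov's criterion. Set
$r=\max\{32,2/\gamma\}\log(e/\eps)$ and write $\|\cdot\|_r$ for the norm of
$L^r(\Omega)$. Recall that $\|G\|_r\leqslant C\sqrt r\,\|G\|_2$ for a centred
Gaussian $G$, and that $\|\max_{j\leqslant n}|G_j|\|_r\leqslant
n^{1/r}\max_j\|G_j\|_r$.

Let $Q$ be a rectangle with sides at most $1$. Its dyadic grid of level $j$ has
at most $4^{j+1}$ points, and for $j\geqslant1$ each of them is within $2^{1-j}$
of a point of level $j-1$. Telescoping along such points down to a corner of $Q$,
and using $r\geqslant32$, we obtain
\[
 \Big\|\sup_Q|Z|\Big\|_r
 \leqslant C\sqrt r\sum_{j\geqslant0}4^{(j+1)/r}\,2^{-j/8}\leqslant C\sqrt r .
\]
Divide $[0,T_0\eps^{-2}]$ into $N=\lceil T_0\eps^{-2}\rceil$ equal intervals
$I$, and sum over all rectangles $I\times[n,n+1]$ with $n\in\Z$. This gives
\[
 \E\nrm{Z}^r\leqslant 2N(C\sqrt r)^r\sum_{n\geqslant0}\jap{n}^{-\gamma r}
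 \leqslant(C_1\sqrt r)^r,
\]
because $\gamma r\geqslant2$ and $N^{1/r}\leqslant(T_0+1)e^2$. By Markov's
inequality the norm exceeds $e^pC_1\sqrt r$ with probability at most
$e^{-pr}\leqslant\eps^p$.
\end{proof}

\section{Main Results}\label{s:main}

\subsection{Approximation Result for Stochastic Convolutions}

\begin{thm}\label{t:main}
For all $T_0,\gamma,p>0$ there is $C>0$ such that for all $\eps\in(0,1)$
\[
 \P\big(\nrm{R_\eps}>C\rho_\eps\big)\leqslant\eps^p .
\]
In particular, for every $\kappa>0$ there is $C_\kappa>0$ such that
\[
 \P\big(\nrm{R_\eps}\geqslant\eps^{1/2-\kappa}\big)\leqslant C_\kappa\eps^p .
\]
\end{thm}

\begin{proof}
For $z=(t,x)$ put $h_z(s,k)=h(t-s,k)e^{ikx}$. On $[0,T_0\eps^{-2}]$ both
exponential factors in~\eqref{e:Z} are at most $e^{T_0}$. Thus \eqref{e:ito}
gives
\[
 \E|Z(z)|^2\leqslant C\|h_z\|^2_{L^2(\R^2)},\qquad
 \E|Z(z)-Z(z')|^2\leqslant C\|h_z-h_{z'}\|^2_{L^2(\R^2)} .
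\]
By Lemma~\ref{l:h} below, $Z$ satisfies the hypotheses of Lemma~\ref{l:gauss}
with $M$ independent of $\eps$. Since $|R_\eps|\leqslant2e^{T_0}\eps^{1/2}|Z|$,
the first claim follows. For the second, note that
$C\rho_\eps<\eps^{1/2-\kappa}$ for all $\eps$ below some $\eps_0\in(0,1)$, and
take $C_\kappa=\eps_0^{-p}$.
\end{proof}

\subsection{Optimality}

The following result shows that Theorem~\ref{t:main} is sharp, and that another
choice of the coupling would not improve the power of $\eps$.

\begin{thm}\label{t:lower}
For all $T_0,\gamma>0$ there are $c,C>0$ such that for all $\eps\in(0,1)$
\[
 \P\big(\nrm{R_\eps}\leqslant c\rho_\eps\big)\leqslant Ce^{-c/\eps}.
\]
If $R_\eps$ is defined by~\eqref{e:R} with an arbitrary coupling of a real and a
complex standard cylindrical Wiener process, then still
$\P(\nrm{R_\eps}>c\eps^{1/2})\geqslant c$.
\end{thm}

\begin{proof}
We only look at $x=0$, where the weight is $1$. Let $G$ be a real standard
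Gaussian. For an integer $n\geqslant1$ write $R_\eps(n,0)=Y_n+\xi_n$, where
$\xi_n$ is the contribution of $s\in[n-1,n]$ to~\eqref{e:Z}. Then $\xi_n$ is a
centred Gaussian, independent of $Y_n$ and $R_\eps(1,0),\dots,R_\eps(n-1,0)$
jointly. By~\eqref{e:ito},
\[
 \E\xi_n^2\geqslant\sigma^2\eps,\qquad
 \sigma^2=\frac1{\pi e^2}\int_0^1\!\!\int_\R h(s,k)^2\d k\d s>0 .
\]
Among intervals of a given length, the centred one has the largest Gaussian
measure. Moreover $\P(|G|>a)\geqslant ce^{-a^2}$ for $a\geqslant0$. So for every
$y\in\R$
\[
 \P\big(|y+\xi_n|\leqslant\sigma\rho_\eps\big)
 \leqslant\P\big(|G|^2\leqslant\log(e/\eps)\big)\leqslant1-c\eps .
\]
Conditioning successively for $n=1,\dots,\lfloor T_0\eps^{-2}\rfloor$, we obtain
\[
 \P\big(\nrm{R_\eps}\leqslant\sigma\rho_\eps\big)
 \leqslant(1-c\eps)^{\lfloor T_0\eps^{-2}\rfloor},
\]
which proves the first claim.

For an arbitrary coupling write $\eps^{-1/2}R_\eps(t,0)=U_1-U_2$ according
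to~\eqref{e:R}. The laws of the centred Gaussians $U_1$ and $U_2$ do not depend
on the coupling. For $t\leqslant1$ we get from \eqref{e:ito}, \eqref{e:heat} and
$\lambda(k)\geqslant(|k|-1)^4$ that
\begin{align*}
 \E U_1^2&\leqslant C\int_0^t\!\!\int_\R e^{-2s\lambda}\d k\d s\leqslant Ct^{3/4},\\
 \E U_2^2&\geqslant c\int_0^t\!\!\int_\R e^{-2s\mu}\d k\d s\geqslant ct^{1/2}.
\end{align*}
Hence there are $t\in(0,T_0]$ and $a>0$, independent of $\eps$, with
$\E U_1^2\leqslant a^2$ and $\E U_2^2\geqslant9a^2$. Then
\[
 \P(|U_1-U_2|>a)\geqslant\P(|U_2|>2a)-\P(|U_1|>a)
 \geqslant\P\big(\tfrac23<|G|\leqslant1\big).\qedhere
\]
\end{proof}

\subsection{Full approximation}

We use the class of initial conditions of~\cite[Assumption~2]{BB}. Recall that
$\|A\|_{H^1_{\ell,u}}=\sup_{n\in\Z}\|A\|_{H^1([n,n+1])}$.

\begin{assu}\label{a:IC}
Let $\kappa,\gamma,M>0$ with $\kappa+\gamma\leqslant1/2$. Suppose that
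\[
 u_0(x)=\big[A_0(\eps x)e^{ix}+\cc\big]+\eps^{1-\kappa}E(x),\qquad
 A_0=A_{\det}+A_{\st},
\]
where $\|E\|_{C^0_\gamma}\leqslant M$, $\|A_{\det}\|_{H^1_{\ell,u}}\leqslant M$,
and $A_{\st}$ is a centred complex Gaussian field with covariance operator
$q(D)$, for a symbol satisfying $0\leqslant q(K)\leqslant M\min\{1,K^{-2}\}$.
\end{assu}

Consider the mild solutions
\[
 u(t)=e^{t\cL_\eps}u_0+\eps^{1/2}W^{(\eps)}_{\cL_\eps}(t),\qquad
 A(T)=e^{T(4\partial_X^2+\nu)}A_0+\cW_{4\partial_X^2+\nu}(T),
\]
and let $u_A$ be as in~\eqref{e:AE}. (The term $\nu$ belongs to the amplitude
equation of~\cite{BB}, but is omitted there in the displayed definitions of
$u_A$ and of the deterministic error. We keep it throughout.)

\begin{thm}[Approximation]\label{t:full}
Under Assumption~\ref{a:IC}, for all $T_0,p>0$ there is $C>0$ such that for all
$\eps\in(0,1)$
\[
 \P\big(\nrm{u-u_A}>C\rho_\eps\big)\leqslant2\eps^p .
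\]
In particular, $\P(\nrm{u-u_A}\leqslant\eps^{1/5})\geqslant1-C\eps^p$.
\end{thm}

\begin{proof}
Define
\[
 g(t,k)=e^{-t\lambda(k)}-e^{-t\mu(k)},\quad
 v_{\det}(x)=A_{\det}(\eps x)e^{ix},\quad v_{\st}(x)=A_{\st}(\eps x)e^{ix}.
\]
By~\eqref{e:conj},
\[
 u(t)-u_A(t)=R_\eps(t)+e^{\nu\eps^2t}
 \Big[\eps^{1-\kappa}e^{-t\lambda(D)}E+2\Re\, g(t,D)(v_{\det}+v_{\st})\Big].
\]
We apply Theorem~\ref{t:main} to $R_\eps$ and Lemma~\ref{l:IC} below to the
other terms, noting that
$\eps^{1-\kappa-\gamma}\leqslant\eps^{1/2}\leqslant\rho_\eps$. The last claim
follows because $C\rho_\eps\leqslant\eps^{1/5}$ for small $\eps$.
\end{proof}

\begin{remark}
This contains \cite[Theorem~4.2]{BB}, where the bound is
$\mathcal{E}^{(\eps)}_{\det}+\eps^{1/5}$ with
$\mathcal{E}^{(\eps)}_{\det}=\nrm{e^{\nu\eps^2t}g(t,D)v_{\det}}$. There
$\mathcal{E}^{(\eps)}_{\det}\to0$ is an additional assumption. Here
\eqref{e:ICdet} shows that $\mathcal{E}^{(\eps)}_{\det}\leqslant C\eps^{1/2}$.
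\end{remark}

\section{Error estimates for the stochastic convolution}\label{s:err}

The following lemma, in which $\eps$ does not occur, completes the proof of
Theorem~\ref{t:main}. We shall use that
\begin{equation}\label{e:min}
 \int_\R\min\{a^2,k^{-2}\}\d k=4a\qquad\text{for }a>0 .
\end{equation}

\begin{lemma}\label{l:h}
For $z,z'\in\R^2$ with $|z-z'|\leqslant1$ we have
\[
 \|h_z\|_{L^2(\R^2)}^2\leqslant2\pi,\qquad
 \|h_z-h_{z'}\|_{L^2(\R^2)}^2\leqslant C|z-z'|^{1/2}.
\]
\end{lemma}

\begin{proof}
Fix $k\neq1$ and write $\|\cdot\|$ for the $L^2(\R)$-norm in time.
By~\eqref{e:symb} and~\eqref{e:key},
\[
 \|h(\cdot,k)\|^2=
 \begin{cases}
  \dfrac{(k+3)^2}{8(k+1)^2\,[(k+1)^2+4]}&\text{if }k>0,\\[3mm]
  \dfrac1{2\mu}=\dfrac1{8(k-1)^2}&\text{if }k\leqslant0 .
 \end{cases}
\]
Since $k+3\leqslant3(k+1)$ for $k>0$, in both cases
\begin{equation}\label{e:hk}
 \|h(\cdot,k)\|^2\leqslant2\jap{k}^{-2}.
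\end{equation}
Integration in $k$ gives the first claim.

For $a>0$ the function $\phi(t)=\chi_{(0,\infty)}(t)e^{-at}$ satisfies
$\|\phi(\cdot+\tau)-\phi\|^2=(1-e^{-a|\tau|})/a\leqslant|\tau|$, and
$h(\cdot,k)$ consists of at most two such functions. Let $z=(t,x)$, $z'=(t',x')$
and $\delta=|z-z'|\leqslant1$. With~\eqref{e:hk} we obtain
\[
 \|h_z(\cdot,k)-h_{z'}(\cdot,k)\|
 \leqslant2|t-t'|^{1/2}+|k|\,|x-x'|\,\|h(\cdot,k)\|\leqslant4\delta^{1/2}.
\]
By~\eqref{e:hk} the left hand side is also at most $4/|k|$. The second claim now
follows from~\eqref{e:min} with $a=\delta^{1/2}$.
\end{proof}

\section{Error estimates for the initial conditions}\label{s:IC}

It remains to bound the three terms coming from $u_0$ in the proof of
Theorem~\ref{t:full}. Both $v_{\det}$ and $v_{\st}$ are handled by the symbol
\[
 m(t,k)=\frac{g(t,k)}{k-1}.
\]
It is a Schwartz function of $k$, because $g(t,\cdot)$ is one and $g(t,1)=0$.

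\begin{lemma}\label{l:symb}
For $t>0$ let $L_t=t^{1/4}+t^{1/2}$. Then
\begin{equation}\label{e:lam}
 \int_\R e^{-t\lambda}\d k\leqslant CL_t^{-1},\qquad
 |\partial_ke^{-t\lambda}|\leqslant CL_t\,e^{-t\lambda/2}.
\end{equation}
Moreover, for $t,t'\geqslant0$ and $k\in\R$,
\begin{gather}
 |m(t,k)|\leqslant C\jap{k}^{-1},\qquad
 |\partial_km(t,k)|\leqslant C(1+t^{1/2})\jap{k}^{-1},\label{e:m}\\
 |m(t,k)-m(t',k)|\leqslant C|t-t'|^{1/4}.\label{e:mt}
\end{gather}
\end{lemma}

\begin{proof}
We have $\lambda\geqslant\max\{(|k|-1)^2,(|k|-1)^4\}$, which gives the first
bound in~\eqref{e:lam}. It also gives $|k|\leqslant1+\lambda^{1/4}$, and thus
\[
 t|\lambda'|=4t|k|\lambda^{1/2}
 \leqslant4t^{1/2}(t\lambda)^{1/2}+4t^{1/4}(t\lambda)^{3/4}
 \leqslant CL_t\,e^{t\lambda/2},
\]
which is the second bound.

For $|k-1|\geqslant1$ the estimates~\eqref{e:m} follow from $|g|\leqslant1$ and
$|\partial_kg|\leqslant C(1+t^{1/2})$. The latter holds by~\eqref{e:lam} and
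$|\partial_ke^{-t\mu}|\leqslant Ct^{1/2}$. For $k\in[0,2]$ we write
$g=-t(\lambda-\mu)\int_0^1e^{-t[\theta\lambda+(1-\theta)\mu]}\d\theta$.
By~\eqref{e:symb} this means that $m(t,k)=F(t^{1/2}(k-1),k)$, where
\[
 F(y,k)=-(k+3)\,y^2\int_0^1e^{-y^2[\theta(k+1)^2+4(1-\theta)]}\d\theta .
\]
The bracket in the exponent is at least $1$. So $F$ and its first derivatives
are bounded on $\R\times[0,2]$, and \eqref{e:m} follows.

Finally, $|e^{-at}-e^{-at'}|\leqslant\min\{1,a|t-t'|\}\leqslant(a|t-t'|)^{1/2}$
for $a\geqslant0$. Hence the left hand side of~\eqref{e:mt} is at most
$(|k+1|+2)|t-t'|^{1/2}$. It is also at most $C\jap{k}^{-1}$, and the geometric
mean of these two bounds gives~\eqref{e:mt}.
\end{proof}

\begin{lemma}\label{l:IC}
Under Assumption~\ref{a:IC}, for all $T_0,p>0$ there is $C>0$ such that for all
$\eps\in(0,1)$
\begin{gather}
 \nrm{e^{-t\lambda(D)}E}\leqslant C\eps^{-\gamma},\label{e:ICE}\\
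 \nrm{g(t,D)v_{\det}}\leqslant C\eps^{1/2},\label{e:ICdet}\\
 \P\big(\nrm{g(t,D)v_{\st}}>C\rho_\eps\big)\leqslant\eps^p.\label{e:ICst}
\end{gather}
\end{lemma}

\begin{proof}
Let $b$ be a Schwartz function and $L>0$. We apply the Cauchy-Schwarz inequality
with the weight $1+y^2/L^2$ to $\int\check b(y)v(x-y)\d y$, and then
Plancherel's identity. The result is
\begin{equation}\label{e:CS}
 |b(D)v(x)|^2\leqslant\big(L\|b\|_{L^2}^2+L^{-1}\|b'\|_{L^2}^2\big)
 \int_\R\frac{|v(x-Ly)|^2}{1+y^2}\d y .
\end{equation}
The first two claims are trivial at $t=0$, so let $0<t\leqslant T_0\eps^{-2}$.

For~\eqref{e:ICE} take $b=e^{-t\lambda}$, $L=L_t$ and $v=E$. The bracket
in~\eqref{e:CS} is bounded by~\eqref{e:lam}. Since $L_t\leqslant C\eps^{-1}$, we
have
\[
 |E(x-L_ty)|\leqslant C\eps^{-\gamma}\jap{x}^\gamma\jap{y}^\gamma .
\]
As $\gamma<1/2$, the integral is at most $C\eps^{-2\gamma}\jap{x}^{2\gamma}$.

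For~\eqref{e:ICdet} we note that $g(t,D)v_{\det}=m(t,D)v$ with
\[
 v(x)=(D-1)v_{\det}(x)=-i\eps A_{\det}'(\eps x)e^{ix}.
\]
Take $b=m(t,\cdot)$ and $L=\eps^{-1}$. By~\eqref{e:m} the bracket is at most
$C(\eps^{-1}+\eps(1+t))\leqslant C\eps^{-1}$. The integral equals
$\eps^2\int_\R|A_{\det}'(\eps x-y)|^2\jap{y}^{-2}\d y$, which is at most
$CM^2\eps^2$.

For~\eqref{e:ICst} put $Z(t,x)=\eps^{-1/2}g(t,D)v_{\st}(x)$. Almost surely
$\jap{x}^{-1}v_{\st}\in L^2(\R)$. So this centred Gaussian field is defined
pathwise, is continuous for $t>0$, and vanishes at $t=0$. It therefore agrees
almost surely with any continuous version. The covariance operator of $v_{\st}$
has the symbol $\eps^{-1}q((k-1)/\eps)\leqslant M\eps(k-1)^{-2}$. Hence
\[
 \E|Z(t,x)|^2\leqslant C\int_\R|m(t,k)|^2\d k\leqslant C .
\]
In the same way, for $\delta=|(t,x)-(t',x')|\leqslant1$, the bounds \eqref{e:m},
\eqref{e:mt} and \eqref{e:min} give
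\begin{align*}
 \E|Z(t,x)-Z(t',x')|^2
 &\leqslant C\int_\R\big|m(t,k)e^{ikx}-m(t',k)e^{ikx'}\big|^2\d k\\
 &\leqslant C\int_\R\min\{\delta^{1/2},k^{-2}\}\d k\leqslant C\delta^{1/4}.
\end{align*}
Now \eqref{e:ICst} follows from Lemma~\ref{l:gauss}.
\end{proof}

\end{document}
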